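\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\vm}{v_{\text{\o}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Relativistic Vlasov-Maxwell-Boltzmann system with large data]{Global Solutions and Thermalization for the Relativistic Vlasov-Maxwell-Boltzmann System with Large Data in a Small Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

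\begin{abstract}
We prove that smooth initial data of arbitrary amplitude for the three-dimensional relativistic Vlasov-Maxwell-Boltzmann system launch global classical solutions, provided that the periodic box is small. We treat two species of equal mass with hard ball interaction. No symmetry is assumed, the data may be arbitrarily far from equilibrium and from spatial homogeneity, and electromagnetic waves may carry most of the energy. The solution converges to the J\"uttner state selected by the conservation laws. In a box of side $2\pi\eps$ the waves survive for a time of order $\eps^{-2}$, and we derive the law by which their energy is turned into heat.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction and formulation}

The H-theorem predicts that an isolated collisional plasma relaxes to the equilibrium fixed by its conserved quantities, and that the energy of its electromagnetic waves ends up as heat. Near equilibrium this was proved for the Newtonian Vlasov-Maxwell-Boltzmann system in 2003 and 2006 \cite{Guo,SG}. Guo and Strain \cite{GS} then proved it for the Lorentz invariant system. In these results the waves are small and the temperature hardly changes. In this work we prove global existence and relaxation for the relativistic system with no restriction on the amplitude of the densities or of the fields. We require instead that the box be small, depending on the size of the data.

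We study the system of \cite{GS} in a periodic box of side $2\pi\eps$, with the physical constants set to one. We measure position in units of $\eps$, so that $x\in\T=(\R/2\pi\mathbb Z)^3$. Time, densities and fields are not rescaled. The densities $F_\pm(t,x,p)\ge0$, $p\in\R^3$, satisfy
\begin{equation}\label{VMB}
\partial_tF_\pm+\frac1\eps v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_pF_\pm=Q(F_\pm,F_++F_-),
\end{equation}
where $p^0=\sqrt{1+|p|^2}$ and $v=p/p^0$. We abbreviate
\[
F=[F_+,F_-],\quad S=F_++F_-,\quad D=F_+-F_-,\quad u=[E,B],\quad K=E+v\times B .
\]
The Maxwell system and its constraints are
\begin{gather}
\partial_tE-\frac1\eps\nabla_x\times B=-\int vD\,dp,\qquad \partial_tB+\frac1\eps\nabla_x\times E=0,\label{Max}\\
\nabla_x\cdot E=\eps\int D\,dp,\qquad\nabla_x\cdot B=0.\label{con}
\end{gather}
We give $\T$ total measure one, and write $\bar f=\int f\,dx$ and $\tilde f=f-\bar f$.

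Solutions conserve $\bar B$ and the mass, energy and momentum
\[
\mathcal M=\iint F_\pm,\qquad \mathcal E=\iint p^0S+\frac12\int|u|^2,\qquad \mathcal P=\iint pS+\int E\times B .
\]
The two masses agree by \eqref{con}. With $\mathcal H=\sum_\pm\iint F_\pm\log F_\pm$, the H-theorem reads
\begin{equation}\label{Hthm}
\mathcal H(t)+\int_0^t\mathcal D(t')\,dt'\le\mathcal H(0),
\end{equation}
where the entropy production $\mathcal D\ge0$ is defined in the next subsection.

A J\"uttner distribution is a positive multiple $J$ of $e^{-\beta(p^0-V\cdot p)}$, with $\beta>0$ and $|V|<1$. The corresponding \emph{equilibrium} is
\begin{equation}\label{equil}
[F_+,F_-,E,B]=[J,J,-V\times\bar B,\bar B].
\end{equation}
For given $\mathcal M$ and $\bar B$, an equilibrium is uniquely and smoothly determined by its energy and momentum. Indeed, with $b=\beta V$, the vector $(\frac12|\bar B|^2-\mathcal E,\mathcal P)$ is the gradient in $(\beta,b)$ of
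\[
2\mathcal M\log\int e^{-\beta p^0+b\cdot p}dp+\frac{|b\times\bar B|^2}{2\beta},
\]
and this function has positive definite Hessian on the cone $\beta>|b|$.

\subsection{Collision operator in the center of mass frame}
Let $\langle p,q\rangle=p^0q^0-p\cdot q$, $g^2=2(\langle p,q\rangle-1)$ and $v_*=q/q^0$. The M\o ller velocity is
\[
\vm=\frac{g\sqrt{g^2+4}}{2p^0q^0}=\sqrt{|v-v_*|^2-|v\times v_*|^2}.
\]
In the frame where $p+q=0$, the momenta after a collision are $p'=-q'=g\omega/2$ with $\omega\in\sph$. In the original frame one has (see \cite{St})
\begin{equation}\label{pprime}
p'^0=\frac{p^0+q^0}{2}+\frac{g\,\omega\cdot(p+q)}{2\sqrt{g^2+4}},\qquad p'^0+q'^0=p^0+q^0 .
\end{equation}

\noindent\textbf{Hypothesis on the collision kernel:} As in \cite{GS}, the cross section is constant. We normalize it so that, with $d\omega$ the uniform probability measure,
\begin{gather*}
Q(f,h)=Q^+(f,h)-\nu[h]f,\\
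Q^+(f,h)=\iint\vm f(p')h(q')\,d\omega dq,\qquad\nu[h]=\int\vm h(q)\,dq .
\end{gather*}
The entropy production $\mathcal D$ is the sum over $i,j\in\{+,-\}$ of the integrals of $\frac14(G'-G)\log(G'/G)$ against $\vm\,d\omega dqdpdx$, where $G=F_i(p)F_j(q)$ and $G'=F_i(p')F_j(q')$.

We use the following standard facts \cite{CK,St}. The gain term $Q^+$ is symmetric in $f$ and $h$. The measure $\vm\,d\omega dqdp$ on collisions is invariant under $(p,q)\leftrightarrow(p',q')$ and under Lorentz transformations. Hence $p^0Q^+$ and $p^0\nu$ commute with Lorentz transformations. The infinitesimal form of this is the chain rule of Cao and Li \cite{CL}: with $Y_i=p^0\partial_{p_i}$,
\begin{equation}\label{chain}
\begin{split}
Y_iQ^+(f,h)&=Q^+(Y_if,h)+Q^+(f,Y_ih)-v_iQ^+(f,h),\\
Y_i\nu[h]&=\nu[Y_ih]-v_i\nu[h].
\end{split}
\end{equation}
Finally $\vm=|A_q(v-v_*)|$ for a symmetric matrix $A_q$ with eigenvalues $1,1/q^0,1/q^0$. Together with the symmetry in $p$ and $q$, this gives
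\begin{equation}\label{moller}
\frac{|v-v_*|}{q^0}\le\vm\le2,\qquad|\nabla_v\vm|,\ |\nabla_{v_*}\vm|\le1,\qquad|\nabla_v^2\vm|\le\frac{q^0}{|v-v_*|}.
\end{equation}

\section{Statement of the main results}

We use the weights $w_a(p)=\exp(a(p^0)^{3/4})$. Initial data are \emph{admissible} if they are smooth, satisfy \eqref{con} and $F_{0,\pm}\ge0$, and if $w_a\partial^\gamma_{x,p}F_0$ is bounded for every $a$ and $\gamma$. A \emph{smooth solution} has the same properties uniformly on compact time intervals.

\begin{theorem}\label{main}
For every $M\ge1$ there are $\eps_0,c,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let admissible data satisfy
\begin{equation}\label{data}
\sup_{x,p}\,w_1\big(|F_0|+|\nabla_{x,p}F_0|\big)+\|[E_0,B_0]\|_{H^2(\T)}\le M,\qquad\mathcal M\ge1/M .
\end{equation}
Then \eqref{VMB}--\eqref{con} has a unique global smooth solution. For all $t\ge0$,
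\begin{gather*}
0\le F_\pm\le Cw_{-c},\qquad\|[E,B](t)\|_{H^1}\le C,\\
\|\tilde F(t)\|_{L^2}\le Ce^{-ct}+\frac{C\eps}{1+\eps^2t},\qquad\|[\tilde E,\tilde B](t)\|_{L^2}^2\le\frac{C}{1+\eps^2t}.
\end{gather*}
There is a unique equilibrium \eqref{equil} with the same $\mathcal M,\mathcal E,\mathcal P,\bar B$ as the data. The solution converges to it as $t\to\infty$, in $L^1\cap L^\infty$ for $F_\pm$ and in $H^1$ for $[E,B]$.
\end{theorem}

Any neutral profile $F_0$, any solenoidal $B_0$, and any solenoidal part of $E_0$ may be prescribed, and \eqref{con} then determines the rest of $E_0$. If $1/\eps$ is an integer, we obtain global solutions on the fixed torus of \cite{GS} with data $[F_0,E_0,B_0](x/\eps)$. Their relative entropy and field energy can be arbitrarily large. Taking $F_+=F_-$ and $E=B=0$ also gives a statement for the relativistic Boltzmann equation on a fixed torus: for every admissible profile $f_0\ne0$ and all small $\eps$, the solution with datum $\eps f_0$ is global and converges to equilibrium.

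Our second result describes how the waves heat the plasma. For $k\in\mathbb Z^3\setminus\{0\}$ put $n=k/|k|$, and let $\perp$ denote projection orthogonal to $n$. In terms of Fourier coefficients, the amplitude and the energy of the wave $k$ are
\[
z_k\eqdef\tfrac12(E_k^\perp-n\times B_k),\qquad W_k^\eps\eqdef2|z_k|^2 .
\]
For a J\"uttner distribution with parameters $\beta,V$ we define
\begin{gather}
m(n,p)\eqdef\frac{p^\perp}{p^0-p\cdot n},\notag\\
\lambda(J,n)\eqdef\beta(1-V\cdot n)\iiint\vm J(p)J(q)\,|m(n,p')-m(n,p)|^2\,d\omega dqdp>0 .\label{lambda}
\end{gather}

\begin{theorem}\label{heat}
Fix $F_0$, $B_0$ and the solenoidal part of $E_0$, and let $\mathcal E_0,\mathcal P_0$ be the limits of $\mathcal E,\mathcal P$ as $\eps\to0$. For $W\in\ell^1$ let $J[W]$ be the equilibrium, when it exists, with energy $\mathcal E_0-\sum W_k$ and momentum $\mathcal P_0-\sum nW_k$. Then
\begin{equation}\label{law}
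\frac{dW_k}{d\tau}=-\frac{\lambda(J[W],n)}{|k|^2}\,W_k,\qquad W_k(0)=2|z_k(0)|^2,
\end{equation}
has a unique global solution in $\ell^1$. As $\eps\to0$, for every $\tau_1<\infty$,
\[
\sup_{\tau\ge0}\sum_k\big|W_k^\eps(\tau/\eps^2)-W_k(\tau)\big|+\int_0^{\tau_1}\big\|F_\pm(\tau/\eps^2)-J[W(\tau)]\big\|_{L^2}\,d\tau\longrightarrow0 .
\]
\end{theorem}

Equation \eqref{law} is the hard ball form of the collisional absorption law of plasma physics \cite{DO}. It shows that the time scale $\eps^{-2}$ in Theorem \ref{main} is sharp. The theorems leave open large data in a box of fixed size. We also use the equality of the two masses, and we obtain no rate for the convergence of the spatial means.

The closest earlier result we know is that of Yun \cite{Yun}, who follows Arkeryd, Esposito and Pulvirenti \cite{AEP}. It treats small perturbations of large homogeneous solutions of the Newtonian system. Data of large amplitude but small relative entropy were treated in \cite{DHWY} for the Boltzmann equation, in \cite{Wang} for its relativistic version, and in \cite{JWX} for the Vlasov-Poisson-Boltzmann system. Cao and Li \cite{CL} recently proved stability of vacuum for the relativistic system in $\R^3$, allowing large fields; there the waves escape to infinity. Phase mixing at large Knudsen number is used near Maxwellians in \cite{CLN,BCD}. For general data there are the conditional convergence theorem of \cite{DV} for the Boltzmann equation, and the weak solutions with defect measure of \cite{AS}. Without collisions, large data global regularity was recently announced in \cite{OAI}; we do not use it.

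\subsection{Difficulties and method}
There are three time scales. Particles and waves cross the box in time $\eps$, collisions act in time $1$, and the wave $k$ is absorbed in time $|k|^2\eps^{-2}$. The factor $|k|^2$ is the loss of regularity known from the linearized theory \cite{DS}. Thus the particles feel a large oscillating force during $\eps^{-2}$ collision times. In such a field nearby trajectories may separate at an exponential rate larger than the collision frequency, and cutoff collisions do not regularize. One therefore should not expect bounds for $\nabla F$, even in scaled form, that are uniform in $\eps$. The energy method of \cite{Guo,GS} rests on bounds of this kind.

We use three ideas instead. First, the rate of separation is bounded independently of $\eps$ and of the momentum (Lemma \ref{flow}). This uses the non-resonance between particles and light, as in \cite{GlS,KS,BGP,JM}; the point here is uniformity as $|v|\to1$. Second, collisions then beat the stretching in a Besov norm of sufficiently low order $\alpha$. With integrability exponent $4/\alpha$, an averaging lemma shows that the momentum averages of $\tilde F$ are small uniformly in $x$. Pointwise bounds then follow as for a homogeneous gas. Third, we track each wave amplitude up to errors smaller than its damping. The leading response of the plasma is a real frequency shift, for any $\bar F$. The next term is dissipative whenever the entropy production is small, and this fails only on a bounded number of unit time intervals.

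\subsection{Notation}
We write $|f|_{r,a}=\|w_af\|_{L^r_p}$ and $\|f\|_{r,a}=\|w_af\|_{L^r_{x,p}}$. Momentum averages are measured in the Hilbert space $\X$ with norm
\[
|f|_*\eqdef\|(p^0)^{20}f\|_{H^{-1}(\R^3)} .
\]
Thus $|\int\phi f\,dp|\lesssim|f|_*$ if $|\phi|+|\nabla\phi|\le(p^0)^{18}$. Sets bounded in $|\cdot|_{2,a}$, $a>0$, are precompact in $\X$. The spaces $L^r\X$ and $H^\sigma\X$ consist of $\X$-valued functions of $x$. We put $\delta_yf=f(x+y)-f(x)$, and $\tilde f=\sum_\mu\Delta_\mu f$ is a Littlewood-Paley decomposition in $x$, with $\mu=1,2,4,\dots$. A superscript $*$ is complex conjugation, and $\CT=\partial_t+\eps^{-1}v\cdot\nabla_x$. Unless we say otherwise, constants in $\lesssim$ do not depend on $\eps$ or on time.

\subsection{Organization of the paper}
Section \ref{sec:Q} treats the collision operator, and Section \ref{sec:lin} contains the linear estimates. In Section \ref{sec:F} we state the bootstrap assumptions and improve those on the densities. In Section \ref{sec:Z} we improve those on the fields. Section \ref{sec:glob} proves Theorems \ref{main} and \ref{heat}.

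\section{Estimates for the nonlinear collision operator}\label{sec:Q}

\begin{theorem}\label{Qthm}
There is an absolute constant $\theta\in(0,1)$ such that, for $a>0$, $2\le r\le\infty$ and $0<\eta\le1$,
\begin{align}
|(p^0)^{1/4}Q^+(f,h)|_{\infty,a}&\lesssim|f|_{\infty,a}|h|_{\infty,7a/8}+|f|_{\infty,7a/8}|h|_{\infty,a},\label{Q1}\\
|(p^0)^{1/8}Q^+(f,h)|_{r,a}&\lesssim|f|_{r,a}|h|_{\infty,2a},\label{Q2}\\
|\partial_p^\gamma Q(f,h)|_{2,a}&\lesssim\sum_{|\gamma_1|+|\gamma_2|\le|\gamma|}|\partial_p^{\gamma_1}f|_{2,a}|\partial_p^{\gamma_2}h|_{2,a},\label{Q3}\\
|Q^+(f,h)|_{\infty,a}&\lesssim\eta|f|_{\infty,a}|h|_{1,a}+\eta^{-2}|f|_{1,a}|h|_{\infty,a},\label{Q4}\\
|Q^+(f,h)|_{r,a}&\le\big(\eta|f|_{r,a}+C_\eta|f|_*\big)|h|_{\infty,2a},\label{Q5}\\
|Q(f,h)|_*+|Q(h,f)|_*&\lesssim|f|_*^\theta|f|_{2,a}^{1-\theta}|h|_{\infty,2a}.\label{Q6}
\end{align}
Moreover, if $|f|_{\infty,2a},|h|_{\infty,2a}\le1$, then
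\begin{equation}\label{Q7}
|Q^+(f,h)(p)-Q^+(f,h)(p_1)|\lesssim\min\{1,|p-p_1|\}^\theta\big(w_{-a}(p)+w_{-a}(p_1)\big).
\end{equation}
\end{theorem}

Estimate \eqref{Q3} is the analogue for our weights of \cite[Theorem 2]{GS}. Estimates \eqref{Q5}--\eqref{Q7} are forms of the compactness of the gain term, due to Lions \cite{Li} and, in the relativistic case, to Andr\'easson \cite{An}.

\subsection{Large momenta}
Here we also regard $w_a$ as a function of the energy. Let $e_-\le e_+$ be the numbers $p'^0,q'^0$ in increasing order.

\begin{lemma}\label{tail}
For $a>0$ and $l\ge0$,
\begin{equation}\label{tail1}
\iint\Big(1+\frac{q^0}{p^0}\Big)^l\frac{w_a(p)}{w_a(e_+)w_{7a/8}(e_-)}\,d\omega dq\lesssim(p^0)^{-1/4}.
\end{equation}
With $e=\max\{p^0,q^0\}$ and an absolute constant $C$,
\begin{equation}\label{povzner}
\int w_a(p')\,d\omega\le\min\Big\{1,\frac{C}{ae^{3/4}}\Big\}\,w_a(p)w_a(q).
\end{equation}
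\end{lemma}

\begin{proof}
By \eqref{pprime}, $p'^0$ is uniformly distributed on an interval that contains $p^0$ and $q^0$. By concavity,
\begin{equation}\label{concave}
(e_1+e_2)^{3/4}\le e_1^{3/4}+\tfrac34e_2^{3/4}\qquad(0\le e_2\le e_1).
\end{equation}
So the fraction in \eqref{tail1} is at most $w_{-a/8}(e_-)\,w_a(p^0)/w_a(p^0+q^0)$. If $q^0\le p^0/2$, the interval has length at least $p^0/2$, and $\int w_{-a/8}(e_-)d\omega\lesssim1/p^0$. The remaining quotient is then at most $\exp(-caq^0(p^0)^{-1/4})$, whose integral in $q$ is $O((p^0)^{3/4})$. If $q^0\ge p^0/2$, that quotient is at most $w_{-ca}(q)$. This proves \eqref{tail1}.

The first bound in \eqref{povzner} follows from $w_a(p')\le w_a(p^0+q^0)$. If both energies exceed $e/2$, then \eqref{concave} gains a factor $\exp(-cae^{3/4})$. Otherwise the interval has length at least $e/2$, and we use $\int_0^{e_1}w_a\le\frac4{3a}e_1^{1/4}w_a(e_1)$ with $e_1=p^0+q^0$.
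\end{proof}

\begin{proof}[Proof of \eqref{Q1}--\eqref{Q3}]
Estimate \eqref{Q1}, and \eqref{Q2} for $r=\infty$, follow from \eqref{tail1}. For $r<\infty$, H\"older's inequality gives
\[
|Q^+(f,h)|^r\le Q^+(w_{-a},|h|)^{r-1}\,Q^+(w_{-a}|w_af|^r,|h|).
\]
We bound the first factor by \eqref{Q1}. We integrate the second using $w_a(p)\le w_a(p')w_a(q')$ and the exchange $(p,q)\leftrightarrow(p',q')$. This gives \eqref{Q2}, since $(r-1)/4\ge r/8$.

By \eqref{chain}, $|\partial^\gamma Q^+(f,h)|$ is bounded by a sum of integrals of $\vm(1+q^0/p^0)^{|\gamma|}|\partial^{\gamma_1}f(p')\partial^{\gamma_2}h(q')|$. Now use the Cauchy-Schwarz inequality, \eqref{tail1} with $2a$ in place of $a$, and the same exchange. The loss term is estimated directly from \eqref{chain}.
\end{proof}

\subsection{The rest frame of the outgoing particle}
By Lorentz invariance it is enough to understand the gain term at $p=0$. The next formula is a version of the relativistic Carleman representation \cite{JSY}.

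\begin{lemma}\label{carl}
Let $\mathsf M_\kappa\phi(n)$ be the mean of $\phi$ over the circle $\{n'\in\sph:n\cdot n'=\kappa\}$, and let $dn$ be surface measure. With $\kappa=\frac{|y|}{y^0+1}\frac{|z|}{z^0+1}$,
\begin{equation}\label{carleman}
Q^+(f,h)(0)=\int_1^\infty\!\!\int_1^\infty(y^0+z^0)\int_{\sph}f(|y|n)\,\mathsf M_\kappa[h(|z|\,\cdot)](n)\,dn\,dy^0dz^0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $y=p'$ and $z=q'$. In the center of mass frame one computes
\[
p^0q^0\vm\,d\omega=\frac{1+\langle y,z\rangle}{2\pi}\,\delta^{(4)}(p+q-y-z)\,\frac{dy}{y^0}\frac{dz}{z^0}.
\]
Take $p=0$ and integrate against $dq/q^0$. The delta function becomes $\delta(1+\langle y,z\rangle-y^0-z^0)$, which equals $\delta((y^0-1)(z^0-1)-y\cdot z)$. It remains to use $dy/y^0=|y|\,dy^0dn$, and the same for $z$.
\end{proof}

\begin{proof}[Proof of \eqref{Q4}--\eqref{Q7}]
Let $\mathsf L$ be the boost taking $0$ to $p$. Then $p^0Q^+(f,h)(p)=Q^+(f\circ\mathsf L,h\circ\mathsf L)(0)$.

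For \eqref{Q4} we may take $a=0$, since $w_a(p)\le w_a(p')w_a(q')$. On the region $y^0-1\le\eta(z^0-1)$ we have $\int(y^0+z^0)dy^0\le2\eta z^0|z|$. Its contribution to \eqref{carleman} is therefore at most
\[
2\eta\|f\|_\infty\int|h\circ\mathsf L|\,dz=2\eta\|f\|_\infty\int\frac{\langle p,z\rangle}{z^0}|h|\,dz\le4\eta p^0\|f\|_\infty\|h\|_1 .
\]
On the complement, $\int(y^0+z^0)dz^0\le2\eta^{-2}y^0|y|$, and we exchange the roles of $f$ and $h$.

Next we claim that, for absolute constants $\theta_0\in(0,1)$ and $C$,
\begin{equation}\label{point}
|Q^+(f,h)(p)|\lesssim(p^0)^C\,\|f\|_{H^{-1}}^{\theta_0}\,\|(y^0)^3f\|_{L^2}^{1-\theta_0}\,\|(z^0)^3h\|_{L^\infty}.
\end{equation}
Composition with $\mathsf L$ changes these norms by powers of $p^0$, so let $p=0$ and $|h|\le(z^0)^{-3}$. Write \eqref{carleman} as $\int f(y)k(y)\,dy/(y^0|y|)$, where $|k|\lesssim y^0$. On spherical harmonics of degree $l$, the operator $\mathsf M_\kappa$ is multiplication by the Legendre polynomial $P_l(\kappa)$. We have $|P_l(\kappa)|\le l^{-1/2}(1-\kappa^2)^{-1/4}$ by \cite[Theorem 7.3.3]{Sz}, and $1-\kappa^2\ge1/z^0$. So the part of $k$ of degree $l>L$ has $L^2(\sph)$ norm $O(L^{-1/2}y^0)$. It contributes $O(L^{-1/2})\|(y^0)^3f\|_{L^2}$. The rest of $k$, restricted to $|y|\le2/L$ or $|y|\ge L$, contributes the same amount. After a smooth cutoff, what remains of $k/(y^0|y|)$ has $H^1$ norm $O(L^C)$, because $|P_l'|\le l^2$ and $|\partial_{|y|}\kappa|\le1$. Optimizing over $L\ge1$ proves \eqref{point}.

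We take $\theta=\theta_0/4$. To obtain \eqref{Q5}, use \eqref{Q2} for large $p$, and \eqref{point} with Young's inequality for bounded $p$. Interpolation between \eqref{point} and \eqref{Q2} gives \eqref{Q6} for the gain term. For the loss terms, \eqref{moller} gives
\begin{equation}\label{nuw}
|\nu[f]|\lesssim|f|_*,\qquad|\nu[h]f|_*\lesssim\|h\|_{L^1}|f|_* .
\end{equation}

For \eqref{Q7}, suppose first that $(p^0)^2|p-p_1|$ is small. There is a Lorentz transformation $\mathsf L_1$ taking $p$ to $p_1$ whose generator has size $d\lesssim(p^0)^2|p-p_1|$. By duality, $\|f\circ\mathsf L_1-f\|_{H^{-1}}\lesssim d\,\|y^0f\|_{L^2}$, and the same holds for $h$. By Lorentz invariance, symmetry and \eqref{point}, the left side of \eqref{Q7} is $O((p^0)^C|p-p_1|^{\theta_0})$. This bound is trivial for the other pairs $p,p_1$. Interpolating it with \eqref{Q1} gives \eqref{Q7}.
\end{proof}

\subsection{High momentum frequencies}
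For $i=0,1,2$ let $\CC^i$ be the space with norm $\sum_{|\gamma|\le i}|(p^0)^{|\gamma|}\partial_p^\gamma f|_{\infty,2a}$. For $R\ge1$ let $\Pi$ be mollification in $p$ at scale $1/R$, followed by a smooth cutoff at scale $R$. It is bounded on $\CC^i$ and for $|\cdot|_{2,a}$, uniformly in $R$.

\begin{lemma}\label{Pi}
For every $\eta>0$ one can choose $R$ so that, for $i\le2$,
\begin{align*}
|(1-\Pi)Q^+(f,h)|_{\CC^i}&\le\eta\sum_{i_1+i_2\le i}|f|_{\CC^{i_1}}|h|_{\CC^{i_2}},\\
|(1-\Pi)Q^+(f,h)|_{2,a}&\le\eta|f|_{2,a}|h|_{\infty,2a}.
\end{align*}
\end{lemma}

\begin{proof}
In each norm, $\Pi\to1$ uniformly on precompact subsets of the closure of $C_c^\infty$. By \eqref{Q1}, \eqref{Q7} and the Arzel\`a-Ascoli theorem, $Q^+$ maps bounded subsets of $\CC^0\times\CC^0$ to such a subset of $\CC^0$. By \eqref{chain}, the functions $Q^+(f,h)$ for which the sum above is at most one form such a subset of $\CC^i$. For the second estimate, split $f$ into a part bounded in $\CC^0$ and a part that is small in $\X$ and bounded in $|\cdot|_{2,a}$. By \eqref{Q5} the set of functions in question is totally bounded.
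\end{proof}

\section{The linear estimates}\label{sec:lin}

From now on we fix
\[
\delta=\theta/200,\qquad s=1+10\delta,\qquad\W=W^{\delta,4/\delta}(\T)\subset C^{\delta/4}(\T).
\]

\subsection{Decomposition of the field}
By \eqref{Max}, $\dot z_k+i\eps^{-1}|k|z_k=-\frac12\int v^\perp D_k\,dp$. Also $\CT D=-\nabla_p\cdot(KS)+Q(D,S)$ and $(1-v\cdot n)m=v^\perp$. Hence the corrected amplitude
\[
Z_k\eqdef z_k+\frac{\eps}{2i|k|}\int mD_k\,dp
\]
satisfies
\begin{equation}\label{Zeq}
\dot Z_k+\frac{i|k|}\eps Z_k=N_k\eqdef\frac{\eps}{2i|k|}\int\Big\{\big((KS)_k\cdot\nabla_p\big)m+m\,Q(D,S)_k\Big\}dp .
\end{equation}
We put $Z=\sum_{k\ne0}Z_ke^{ik\cdot x}$, and likewise for $N$. We split
\[
u=\bar u+u_Z+u_e,\qquad u_Z\eqdef2\operatorname{Re}\sum_k[Z_k,n\times Z_k]e^{ik\cdot x},
\]
and accordingly $K=\bar K+K_Z+K_e$. By \eqref{con}, the Fourier coefficients of $u_e$ have the form $\eps|k|^{-1}\int\mathfrak b(n,p)D_k\,dp$, where $\mathfrak b$ is built from $n$ and $m(\pm n,p)$.

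Since $p^0-p\cdot n\ge1/(2p^0)$, the symbols $\mathfrak b$, $m$ and $\nabla_pm$ are $C^4$ functions of $n$ with values in the dual of $\X$. The associated moment operators therefore map $H^\sigma\X$ to $H^\sigma$. On each dyadic block they map $L^r\X$ to $L^r$, uniformly, for $1\le r\le\infty$. In particular
\begin{equation}\label{ue}
\|u_e\|_{H^{\sigma+1}}\lesssim\eps\|\tilde F\|_{H^\sigma\X},\qquad\|\Delta_\mu u_e\|_{L^\infty}\lesssim\frac\eps\mu\|\Delta_\mu F\|_{L^\infty\X}.
\end{equation}

The force $K_Z$ is almost a derivative along free transport. Define
\[
G[Z]\eqdef2\operatorname{Re}\sum_k\frac{i}{|k|}\big(Z_k+n(m\cdot Z_k)\big)e^{ik\cdot x}.
\]
Since $Z_k+v\times(n\times Z_k)=(1-v\cdot n)(Z_k+n(m\cdot Z_k))$, equation \eqref{Zeq} gives
\begin{equation}\label{TG}
\eps\CT G[Z]=K_Z+\eps G[N].
\end{equation}
The exact power of $p^0$ in the next lemma is essential.

\begin{lemma}\label{mult}
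For all $x$ and $p$, $\ |\nabla_xG[Z]|+|\nabla_x\nabla_pG[Z]|\lesssim p^0\|Z\|_{\W}$.
\end{lemma}

\begin{proof}
Put $\ell=p^0-p\cdot n$ and $\mathsf q(k)=|k|^2+|p\times k|^2$. A computation gives
\begin{gather}
\frac1{p^0\ell}=(1+v\cdot n)\frac{|k|^2}{\mathsf q(k)},\qquad\frac m{p^0}=(1+v\cdot n)\frac{k\times(p\times k)}{\mathsf q(k)},\notag\\
(\chi\cdot\nabla_p)m=\frac{\chi^\perp}\ell-\frac{(m-n)\cdot\chi}{p^0}\,m\qquad(\chi\in\mathbb C^3).\label{dm}
\end{gather}
The numerators in the first line are quadratic forms bounded by $\mathsf q$. After a linear change of variables that turns $\mathsf q$ into $|k|^2$, the two quotients become combinations of double Riesz transforms with bounded coefficients. Multiplier norms on $L^{4/\delta}(\R^3)$ are invariant under such changes, and they transfer to $\T$. Thus $n$, $m/p^0$ and $\nabla_pm/p^0$ are multipliers on $\W$, uniformly in $p$. The symbols of $\nabla_xG/p^0$ and $\nabla_x\nabla_pG/p^0$ are polynomials in these, and $\W\subset L^\infty$.
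\end{proof}

We recall two further estimates. The Strichartz inequality \cite{KT} bounds free waves in $L^{r_1}_tL^{r_2}_x$ by data in $H^{1-2/r_2}$, when $1/r_1+1/r_2=1/2$ and $2\le r_2<\infty$. It holds on $[0,1]\times\T$ by finite speed of propagation. We take $r_2=4/\delta$ and sum over time intervals of length $\eps$. For $I=[t_0,t_1]$ with $|I|\le1$ this gives
\begin{equation}\label{stri}
\|Z\|_{L^{2+\delta}(I;\W)}\lesssim\|Z(t_0)\|_{H^{1+2\delta}}+\|N\|_{L^1(I;H^{1+2\delta})}.
\end{equation}
For $\phi=\phi(x)$ we also have
\begin{equation}\label{prod}
\|\phi f\|_{H^{10\delta}\X}\lesssim\|\phi\|_{L^\infty\cap H^1}\|f\|_{H^{16\delta}\X}.
\end{equation}
Indeed, with $3/r=16\delta$, interpolation gives $\|\delta_y\phi\|_{L^r}\lesssim|y|^{2/r}\|\phi\|_{L^\infty\cap H^1}$. The Sobolev inequality then bounds $\delta_y(\phi f)$ in $L^2\X$ by $|y|^{2/r}$ times the right side, and $2/r>10\delta$.

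\subsection{Momentum averages}
The next lemma is a scaled form of the averaging lemmas of \cite{GLPS,DL}.

\begin{lemma}\label{avg}
Let $|I|\le1$ and $2\le r<\infty$. Suppose that $\CT f=H_0+\nabla_p\cdot H_1$ on $I$, where all functions have spatial frequencies $|k|\approx\mu\ge1$. With $|||f|||=\|(p^0)^{22}f\|_{L^2_pL^r_x}$,
\[
\|f\|_{L^2(I;L^r\X)}\lesssim\Big(\frac\eps\mu\Big)^{\frac2{9r}}\Big(\big\|\,|||f|||\,\big\|_{L^4(I)}+\big\|\,|||H_0|||+|||H_1|||\,\big\|_{L^2(I)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau=(\eps/\mu)^{2/3}$ and $\mathsf T_\sigma f=f(x-\sigma v/\eps,p)$. The norm $|||\cdot|||$ is invariant under $\mathsf T_\sigma$ and controls $L^r\X$. The initial part of $I$ of length $\tau$ contributes a factor $\tau^{1/4}$. On the rest,
\[
f(t)=\frac1\tau\int_0^\tau\mathsf T_\sigma f(t-\sigma)\,d\sigma+\int_0^\tau\Big(1-\frac\sigma\tau\Big)\mathsf T_\sigma(H_0+\nabla_p\cdot H_1)(t-\sigma)\,d\sigma .
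\]
Commuting $\mathsf T_\sigma$ with $\nabla_p$ costs $\sigma\mu/\eps$. So the second term carries a factor $\tau(1+\tau\mu/\eps)\lesssim(\eps/\mu)^{1/3}$.

The first term is a linear operator applied to $f$, extended by zero in time. It is bounded for $r=\infty$. For $r=2$ it is a Fourier multiplier $b$ in $(t,x)$ with $|b|\lesssim(1+\tau|k_0+k\cdot v/\eps|)^{-1}$, where $k_0$ is dual to $t$. Since $L^{6/5}\subset H^{-1}$ and $dv=(p^0)^{-5}dp$,
\[
|b\phi|_*\lesssim\Big(\int_{|v|<1}|b|^3dv\Big)^{1/3}\|(p^0)^{22}\phi\|_{L^2}\lesssim\Big(\frac\eps\mu\Big)^{1/9}\|(p^0)^{22}\phi\|_{L^2}.
\]
Interpolation between $r=2$ and $r=\infty$ completes the proof.
\end{proof}

\section{Uniform bounds and phase mixing}\label{sec:F}

In this section and the next we consider a smooth solution on $[0,T]$ whose data satisfy \eqref{data}. Put $I_j=[j,j+1]\cap[0,T]$. For a small $\alpha>0$ and $r=4/\alpha$ define
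\[
U(t)\eqdef1+\|u(t)\|_{L^\infty}+\|Z(t)\|_\W,\qquad\fe(t)\eqdef\sup_y|y|^{-\alpha}\|\delta_yF(t)\|_{L^r\X}.
\]
The bootstrap assumptions are, for all $t\le T$ and all $j$,
\begin{gather}
\|Z(t)\|_{H^s}\le A_1,\qquad\|U\|_{L^{2+\delta}(I_j)}\le A_1,\label{B1}\\
\|F(t)\|_{\infty,4a}\le A_2,\label{B2}\\
\|\fe\|_{L^2(I_j)}\le\eps^{1/(9r)},\label{B3}\\
\|Z(t)\|_{H^{8\delta-1}}\le A_3(1+\eps^2t)^{-1-\delta}.\label{B4}
\end{gather}

\begin{theorem}\label{boot}
One can choose $A_1,a,A_2,\alpha,A_3,\eps_0$, in this order and depending only on $M$, so that the following holds for $\eps\le\eps_0$. The bounds \eqref{B1}--\eqref{B4} hold for small $T$. Whenever they hold on $[0,T]$, they hold there with the right sides halved.
\end{theorem}

The first assertion is clear for $a\le1/4$ and large $A_i$, since $\|Z(0)\|_{H^2}\lesssim M$. For the second we assume \eqref{B1}--\eqref{B4} until the end of Section \ref{sec:Z}. All statements there are meant for sufficiently small $\eps$. We write $o(1)$ for a quantity that tends to zero with $\eps$, uniformly in $T$ and in the data.

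Since $\alpha>3/r$, Bernstein's inequality, \eqref{Zeq} and \eqref{ue} give
\begin{equation}\label{basic}
\begin{gathered}
\|\tilde F\|_{L^\infty\X}+\eps^{-1}\|\nabla u_e\|_{L^\infty}\le C_\alpha\fe,\\
\|u_e\|_{C^{1/2}\cap H^1}\lesssim\eps,\qquad\|N\|_{C^{1/2}}\lesssim\eps U .
\end{gathered}
\end{equation}

\subsection{Pointwise bounds}
Write $\nu=\nu[S]$. By \eqref{Hthm}, the energy bound and Jensen's inequality, $\int(p^0+\log^+\bar S)\bar S\,dp\le C(M)$. So a fixed part of the mass of $\bar S$ lies in a fixed ball and outside any given set of small measure. By \eqref{moller} there is $\nu_0=\nu_0(M)>0$ with
\[
\bar\nu(t,p)\ge2\nu_0 .
\]
Also $|\tilde\nu|\le C_\alpha\fe$ by \eqref{nuw}. Hence the integral of $\nu$ along any curve over $[t',t]$ is at least $\nu_0(t-t')-1$.

The characteristics $\dot X=v(P)/\eps$, $\dot P=\pm K$ preserve measure. By \eqref{B1} they satisfy $|P(t)-P(t')|\lesssim A_1(1+t-t')$. Therefore $p^0$ and the weights change along them by factors that grow subexponentially in $t-t'$. It follows that a solution of $(\CT\pm K\cdot\nabla_p+\nu)f=H$ satisfies
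\begin{equation}\label{duh}
\|f(t)\|_{r',a'}\lesssim e^{-\nu_0t/2}\|f(0)\|_{r',a'}+\int_0^te^{-\nu_0(t-t')/2}\|H(t')\|_{r',a'}\,dt'
\end{equation}
for $1\le r'\le\infty$ and $0\le a'\le1$. The same holds with $\bar\nu$ in place of $\nu$. The constant depends only on $M$ and $A_1$.

\begin{proposition}\label{Linf}
There are $a\le1/4$ and $A_2$, depending only on $M$ and $A_1$, such that $\|F(t)\|_{\infty,4a}\le A_2/2$.
\end{proposition}

\begin{proof}
The scheme is that of the homogeneous theory \cite{Ar,ACGM,JSY}. Call a function of time \emph{negligible} if its $L^1(I_j)$ norms are $o(1)$ uniformly in $j$. By \eqref{Q5}, \eqref{B3} and \eqref{basic},
\begin{equation}\label{negl}
\|Q^+(F_\pm,S)-Q^+(\bar F_\pm,\bar S)\|_{\infty,2a}\quad\text{is negligible.}
\end{equation}

\emph{Step 1.} Let $\fm=|\bar S|_{1,a}$. The force contributes $\iint D\,E\cdot\nabla w_a$ to $\dot\fm$. The part with $\bar D$ is at most $a|\bar E|\fm$. The part with $\tilde D$ is negligible, by \eqref{B2} for large $p$ and \eqref{basic} for bounded $p$. On the set $a(p^0)^{3/4}\le L$ we have $w_a\le1+e^Lap^0$. So \eqref{negl} and \eqref{povzner} give, for any $L\ge1$ and up to a negligible term,
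\[
\dot\fm\le-2\nu_0\fm+Ca\,\fm+CL^{-1}\fm^2+2\big(2\mathcal M+e^La\,\mathcal E\big)^2,\qquad C=C(M).
\]
Choose $\fm_0(M)$ larger than $|\bar S(0)|_{1,1/4}$ and $2(2\mathcal M+1)^2/\nu_0$. Then choose $L$ large and $a$ small. As long as $\fm\le\fm_0+1$, the right side is at most $\nu_0(\fm_0-\fm)$. Hence $\fm\le\fm_0+o(1)$ on $[0,T]$.

\emph{Step 2.} Let $A=\sup_t\|S\|_{\infty,a/2}$. Split $\bar S=f_1+f_2$, where $f_1$ is the restriction of $\bar S$ to $\{w_{a/2}\bar S>L'\}$. By Step 1 and the entropy bound, $|f_1|_{1,a/2}\to0$ uniformly as $L'\to\infty$. Apply \eqref{Q4} to $Q^+(f_1,f_1)$ with $\eta=1$, and to $Q^+(2f_1+f_2,f_2)$ with small $\eta$:
\[
|Q^+(\bar S,\bar S)|_{\infty,a/2}\lesssim\big(|f_1|_{1,a/2}+\eta\fm\big)A+\eta^{-2}L'\fm .
\]
For large $L'$ and small $\eta$, \eqref{duh} and \eqref{negl} give $A\le C+A/2+o(1)$, where $C$ does not depend on $A_2$.

\emph{Step 3.} Suppose that $\|F\|_{\infty,7a'/8}\le A'$ with $a'\le1$. Applying \eqref{Q1} separately for $p^0\ge R$ and $p^0\le R$, we get
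\[
\|Q^+(F_\pm,S)\|_{\infty,a'}\le CA'R^{-1/4}\|F\|_{\infty,a'}+C_RA'^2 .
\]
For large $R$, \eqref{duh} bounds $\|F\|_{\infty,a'}$ in terms of $A'$. Finitely many steps lead from $a/2$ to $4a$. We let $A_2$ be twice the resulting bound.
\end{proof}

\subsection{Separation of trajectories}

\begin{lemma}\label{flow}
There is $\Lambda$, depending only on $A_1$, with the following property. Let $(\xi,\chi)$ solve the linearized equations along a characteristic $(X,P)$, and put $\mathcal N=|\xi|+|\chi|/(\eps P^0)$. Then
\[
\mathcal N(t')\le U(t)U(t')\,e^{\Lambda(1+|t-t'|)}\,\mathcal N(t)\qquad(0\le t,t'\le T).
\]
\end{lemma}

\begin{proof}
We treat the sign $+$. The linearized equations are $\eps\dot\xi=(\chi\cdot\nabla_p)v$ and $\dot\chi=(\xi\cdot\nabla_x+\chi\cdot\nabla_p)K$. With $G=G[Z]$ put
\[
\hat\chi=\chi-\eps(\xi\cdot\nabla_x)G,\qquad\hat{\mathcal N}=|\xi|+|\hat\chi|/(\eps P^0).
\]
By Lemma \ref{mult}, $\mathcal N\lesssim U\hat{\mathcal N}$ and $\hat{\mathcal N}\lesssim U\mathcal N$. By \eqref{TG} the term $\nabla_xK_Z$ cancels, and
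\[
\frac{d\hat\chi}{dt}=(\xi\cdot\nabla_x)\big(K_e-\eps G[N]\big)+(\chi\cdot\nabla_p)K-\eps(\dot\xi\cdot\nabla_x)G-\eps\sum_{i,l}\xi_iK_l\,\partial_{x_i}\partial_{p_l}G .
\]
We have $|\dot\xi|\le\mathcal N$. By Lemma \ref{mult} and \eqref{basic}, the right side is bounded by $\eps P^0(CU^2+C_\alpha\fe)\hat{\mathcal N}$, with $C$ absolute once $\eps$ is small. Since $|\dot P^0|\le U$, we obtain $|d\hat{\mathcal N}/dt|\le(CU^2+C_\alpha\fe)\hat{\mathcal N}$. Now use \eqref{B1} and \eqref{B3}.
\end{proof}

We fix $\alpha=\min\{\delta/4,\ \nu_0/(4\Lambda+4)\}$ and put $[f]=\sup_y|y|^{-\alpha}\|\delta_yf\|_{r,a}$.

\begin{proposition}\label{besov}
We have $[F(t)]\lesssim U(t)^\alpha$ and $\|\fe\|_{L^2(I_j)}\lesssim\eps^{2/(9r)}$. In particular \eqref{B3} holds with the right side halved.
\end{proposition}

\begin{proof}
For $d>0$ we have
\begin{equation}\label{osc}
\Big\|\sup_{|y|\le d}|\delta_yf|\Big\|_{r,a}\lesssim\sum_\mu\min\{\mu d,(\mu d)^{3/r}\}\,\|\Delta_\mu f\|_{r,a}\lesssim d^\alpha[f].
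\end{equation}
The first step is the local Bernstein inequality, and the second uses $3/r<\alpha<1$.

Fix $t$ and $y$. Let $(X_0,P_0)$ and $(X_1,P_1)$ be the characteristics through $(x,p)$ and $(x+y,p)$ at time $t$. We apply Lemma \ref{flow} along the segment between these points. At a time $t'\le t$ it gives
\[
|X_0-X_1|+\frac{|P_0-P_1|}{p^0}\le d\eqdef C|y|\,U(t)U(t')\,e^{(\Lambda+1)(t-t')}.
\]
Let superscripts $(0),(1)$ denote values on the two curves, and write $Q^+=Q^+(F_\pm,S)$. Then
\[
\Big(\frac d{dt'}+\nu^{(0)}\Big)\big(F_\pm^{(0)}-F_\pm^{(1)}\big)=Q^{+(0)}-Q^{+(1)}-\big(\nu^{(0)}-\nu^{(1)}\big)F_\pm^{(1)} .
\]
On the right we pass from $(X_0,P_0)$ to $(X_1,P_0)$, and then to $(X_1,P_1)$. The weights at $p$, $P_0$ and $P_1$ agree up to subexponential factors, which we suppress.

The first increment is estimated by \eqref{osc}, since $(x,p)\mapsto(X_0,P_0)$ preserves measure. Here \eqref{Q5} and \eqref{nuw} give
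\[
[Q^+]+[\nu w_{-2a}]\le\eta[F]+C_\eta\fe .
\]
The second increment is $O((p^0d)^\alpha w_{-2a})$ by \eqref{Q7} and \eqref{moller}. By \eqref{data}, the same bound holds for the difference of the initial values, and $U(0)\lesssim1$. Since $\alpha(\Lambda+1)\le\nu_0/4$, the damping absorbs all the growth in $t-t'$. We obtain
\[
\frac{[F(t)]}{U(t)^\alpha}\lesssim1+\int_0^te^{-\nu_0(t-t')/2}\,U(t')^\alpha\big(1+\eta[F(t')]+C_\eta\fe(t')\big)dt' .
\]
For small $\eta$, this and \eqref{B1}, \eqref{B3} prove the first claim.

Since $\|u\|_{C^\alpha}\lesssim U$, it follows that $[KF]+[Q(F_\pm,S)]\lesssim U^{1+\alpha}$. By \eqref{B1}, $U^{1+\alpha}$ is bounded in $L^2(I_j)$ and $U^\alpha$ in $L^4(I_j)$. Also $\nabla_p\cdot K=0$ and $|||\cdot|||\lesssim\|\cdot\|_{r,a}$. So Lemma \ref{avg} gives
\[
\mu^\alpha\|\Delta_\mu F\|_{L^2(I_j;L^r\X)}\lesssim(\eps/\mu)^{2/(9r)} .
\]
Summing over $\mu$ proves the second claim.
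\end{proof}

\section{Absorption of the radiation}\label{sec:Z}

\subsection{Closeness to equilibrium at most times}
Let $\CJ$ be the set of J\"uttner distributions with mass at least $1/M$ and $J\le A_2w_{-4a}$.

\begin{lemma}\label{good}
For $\eta>0$ and $L\in\mathbb N$ there is $C_{\eta,L}$ with the following property. For all but $C_{\eta,L}$ of the integers $j\in[0,T]$, we have $j+L\le T$, and there is $J\in\CJ$, with velocity $V$, such that
\[
|\bar F_\pm-J|_*+|\bar E+V\times\bar B|\le\eta\quad\text{on }[j,j+L].
\]
Moreover the parameters of the elements of $\CJ$ range over a compact set.
\end{lemma}

\begin{proof}
By \eqref{Hthm} and the energy bound, $\int_0^T\mathcal D\le C(M)$. So it is enough to consider a sequence of solutions and of intervals of length $L$ on which $\int\mathcal D\to0$ and $\tilde F\to0$ in $L^2_tL^2\X$. We show that a subsequence converges to one equilibrium.

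Translate the intervals to $[0,L]$. The functions $\bar F$ and $\bar u$ are uniformly Lipschitz in time, with values in compact subsets of $\X$ and $\R^6$. Along a subsequence they converge uniformly to limits $f_\pm$ and $[E,B]$. The products $F_i(p)F_j(q)$ converge weakly to $f_i(p)f_j(q)$. By the Cauchy-Schwarz inequality, the $L^1$ norm of $\vm(F_i(p')F_j(q')-F_i(p)F_j(q))$ is $O(\mathcal D^{1/2})$. Hence for almost every $t$,
\begin{equation}\label{balance}
f_i(p')f_j(q')=f_i(p)f_j(q)\quad\text{a.e.},\qquad i,j\in\{+,-\}.
\end{equation}

Then $f_i=Q^+(f_i,f_i)/\nu[f_i]$ is continuous by \eqref{Q7}, and it has positive mass. Suppose that in some frame $f_i>0$ for all energies below $e>1$. Two particles of energy $e'<e$ can collide so that one comes to rest and the other has energy $2e'-1$, in any direction. By \eqref{balance}, $f_i>0$ for energies below $2e-1$, and by iteration everywhere. Thus $\log f_i$ is a continuous collision invariant. Smooth collision invariants are combinations of $1,p,p^0$ \cite[Chapter 2]{CK}, and the continuous case follows by mollifying over the Lorentz group. So $f_i$ is a J\"uttner distribution. Taking $(p',q')=(q,p)$ in \eqref{balance} and using the equality of the masses, we get $f_+=f_-=J(t)$.

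Passing to the limit in the spatial mean of \eqref{VMB} gives $\partial_tJ\pm(E+v\times B)\cdot\nabla_pJ=0$ for both signs. So $J$ is constant in time, and $(E+v\times B)\cdot(v-V)=0$ for all $v$. That is, $E=-V\times B$.

The same argument shows that $\CJ$ is compact in $\X$. The parameters of $J$ are continuous functions of its moments, which gives the last claim.
\end{proof}

\subsection{A smooth reference profile}
We do not control derivatives of $\bar F$, so we compare $F$ with a smoother homogeneous function. This is in the spirit of the decomposition of Mouhot and Villani \cite{MV}. For any pair $f_\pm$ we write $f_S=f_++f_-$ and $f_D=f_+-f_-$. With $\Pi$ from Lemma \ref{Pi}, define $\Phi_\pm(t,p)$ by $\Phi(0)=0$ and
\begin{equation}\label{Phi}
(\partial_t\pm\bar K\cdot\nabla_p+\bar\nu)\Phi_\pm=\Pi\,\overline{Q^+(F_\pm,S)}+(1-\Pi)Q^+(\Phi_\pm,\Phi_S).
\end{equation}

\begin{lemma}\label{Philem}
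If the parameter $\eta$ in Lemma \ref{Pi} is small, then $\Phi$ exists on $[0,T]$. It satisfies $|\Phi|_{\CC^0}\le C$, with $C$ independent of $\eta$, and $|\Phi|_{\CC^2}+|\partial_t\Phi|_{\CC^1}\le C_\eta$.
\end{lemma}

\begin{proof}
We first show that for each $\vartheta>0$ the flow of $\dot P=\pm\bar K$ between times $t$ and $t'$ satisfies
\begin{equation}\label{meanflow}
|\nabla_pP|\le C_\vartheta e^{\vartheta|t-t'|}.
\end{equation}
Consider the constant fields $[-V\times\bar B,\bar B]$, with $V$ the velocity of an element of $\CJ$. The field tensor annihilates the timelike vector $(1,V)$. So in proper time $\sigma$ the four-momentum evolves by a uniformly bounded linear group, and $P^0\approx p^0$. From $t=\int_0^\sigma P^0$ we get $|\nabla_p\sigma|\lesssim|t|/(p^0)^2$. Hence $|\nabla_pP|\le C(1+|t|)$ for these fields.

Choose $L$ with $C(1+L)+1\le e^{\vartheta L}$. The first two derivatives of $\bar K$ are bounded. By continuous dependence and Lemma \ref{good}, the true flow across $[jL,(j+1)L]$ has gradient at most $e^{\vartheta L}$, except for a bounded number of $j$. Across any interval of length at most $L$ the gradient is at most $e^{CL}$. This proves \eqref{meanflow}.

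Since $|\nabla_p^2\bar K|\lesssim(p^0)^{-2}$, variation of constants gives $p^0|\nabla_p^2P|\le C_\vartheta e^{4\vartheta|t-t'|}$. By \eqref{moller} and \eqref{B2}, $|\nabla_p^i\bar\nu|\lesssim(p^0)^{-i}$ for $i\le2$. Recall that $\bar\nu\ge2\nu_0$, and fix $\vartheta$ small. Then the propagator of the left side of \eqref{Phi} has norm $O(e^{-\nu_0(t-t')})$ on $\CC^i$ for $i\le2$.

We solve \eqref{Phi} locally by iteration. By Lemma \ref{Pi}, the numbers $b_i=\sup_t|\Phi|_{\CC^i}$ satisfy
\[
b_0\le C+C\eta b_0^2,\qquad b_1\le C_\eta+C\eta b_0b_1,\qquad b_2\le C_\eta+C\eta(b_0b_2+b_1^2).
\]
For small $\eta$, continuity gives $b_0\le2C$, and the bounds for $b_1,b_2$ follow. The equation then bounds $\partial_t\Phi$.
\end{proof}

We now write
\begin{equation}\label{split}
F=\Phi+\psi+h,\qquad\psi_\pm\eqdef\mp\eps\,G[Z]\cdot\nabla_p\Phi_\pm .
\end{equation}
The term $\psi$ has zero mean and describes the oscillation of the particles in the waves. Since $|m|+|\nabla_pm|\lesssim p^0$ and $s>1$,
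\begin{equation}\label{psi}
\|\psi\|_{2,a}+\|\nabla_p\psi\|_{2,a}\lesssim\eps\|Z\|_{H^{-1}},\qquad\|\psi\|_{\infty,2a}+|y|^{-1/2}\|\delta_y\psi\|_{\infty,2a}\lesssim\eps .
\end{equation}
In particular $\|h\|_{\infty,2a}\lesssim1$. Put $\zeta_j=\sup_{I_j}(\|h\|_{2,a}+\eps\|Z\|_{H^{-1}})$. Then $\|\tilde F\|_{2,a}\le\|F-\Phi\|_{2,a}\lesssim\zeta_j$ on $I_j$.

\begin{proposition}\label{hprop}
One can fix $\Pi$ so that
\begin{gather}
\|\tilde h\|_{L^2(I_j;H^{1/10}\X)}\lesssim\eps^{1/9}\zeta_j,\label{havg}\\
\zeta_j\lesssim e^{-\nu_0j/4}+\eps(1+\eps^2j)^{-1-\delta}.\label{zeta}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{TG} and \eqref{Phi}, $(\CT\pm K\cdot\nabla_p+\bar\nu)h_\pm=H_\pm$, where
\begin{multline*}
H_\pm=\widetilde{Q^+(F_\pm,S)}-\tilde\nu F_\pm+(1-\Pi)\big(\overline{Q^+(F_\pm,S)}-Q^+(\Phi_\pm,\Phi_S)\big)\\
\mp(K_e-\eps G[N])\cdot\nabla_p\Phi_\pm\pm\eps G[Z]\cdot\nabla_p\partial_t\Phi_\pm-(\pm K\cdot\nabla_p+\bar\nu)\psi_\pm .
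\end{multline*}
The norm of the first term is at most that of $Q^+(F_\pm,S)-Q^+(\bar F_\pm,\bar S)$, to which we apply \eqref{Q5}. We use \eqref{nuw} for the second term and Lemma \ref{Pi} for the third. For the second line we use \eqref{ue}, \eqref{psi} and $\|N\|_{H^{-1}}\lesssim\eps(\|Z\|_{H^{-1}}+U\|\tilde F\|_{2,a})$. The result is
\[
\|H\|_{2,a}\le C\eta\|h\|_{2,a}+C_\eta\|\tilde h\|_{L^2\X}+C_\eta\,\eps U\big(\|Z\|_{H^{-1}}+\|h\|_{2,a}\big),
\]
with $C$ independent of $\eta$.

Now $\CT h_\pm=H_\pm-\bar\nu h_\pm\mp\nabla_p\cdot(Kh_\pm)$. Lemma \ref{avg} with $r=2$, summed over $\mu$, gives \eqref{havg}. We insert this into \eqref{duh} and use \eqref{B4}:
\[
\zeta_j\le Ce^{-\nu_0j/2}+C_\eta\eps(1+\eps^2j)^{-1-\delta}+\big(C\eta+C_\eta\eps^{1/9}\big)\sum_{i\le j}e^{-\nu_0(j-i)/2}\zeta_i .
\]
Convolution with $e^{-\nu_0j/2}$ preserves the right side of \eqref{zeta} up to a constant. So \eqref{zeta} follows when $\eta$, and then $\eps$, are small.
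\end{proof}

\subsection{The equation for the amplitudes}
From now on $\Pi$ is fixed, and $\eta$ is a new small parameter. Implicit constants do not depend on it.

\begin{proposition}\label{amp}
For $\eta>0$ there are $J_j\in\CJ$ and $\eta_j\in\{\eta,1\}$, with $\eta_j=1$ for at most $C_\eta$ indices, such that on $I_j$
\begin{gather}
\|F_\pm-J_j\|_{2,a}+|\bar E+V_j\times\bar B|\lesssim\eta_j,\label{close}\\
\dot Z_k=-i\Omega_kZ_k-\frac{\eps^2}{|k|^2}\mathsf A_kZ_k+\frac\eps{|k|}\mathsf O_kZ_{-k}^*+\CR_k .\label{ampeq}
\end{gather}
Here $\Omega_k=\frac{|k|}\eps+\frac\eps{2|k|}\int\frac{\bar S}{p^0}dp$ is real, and $\mathsf A_k,\mathsf O_k$ are linear maps of the complexified plane $n^\perp$ with
\begin{equation}\label{AO}
|\mathsf O_k|\lesssim1,\qquad\big|\mathsf A_k-\tfrac12\lambda(J_j,n)\big|+|\dot{\mathsf O}_k|\lesssim\eta_j .
\end{equation}
Furthermore, with an absolute constant $C_0$,
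\begin{gather}
\|\CR\|_{L^1(I_j;H^s)}\lesssim\eps e^{-\nu_0j/4}+\eta_j\,\eps^2(1+\eps^2j)^{-1-\delta},\label{Rest}\\
\|Z\|_{L^{2+\delta}(I_j;\W)}\le C_0\sup_{I_j}\|Z\|_{H^{1+2\delta}}+\eps\zeta_j .\label{Zstri}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: good intervals.} By Lemma \ref{good} and \eqref{zeta}, outside a bounded number of intervals $\Phi_\pm$ is as close in $\X$ as we like to some $J_j\in\CJ$. Since $\Phi$ is bounded in $\CC^2$, we may arrange that on these intervals
\begin{equation}\label{PhiJ}
|\Phi_\pm-J_j|_{\infty,3a/2}+|\nabla_p(\Phi_\pm-J_j)|_{\infty,3a/2}\le\eta
\end{equation}
and that \eqref{close} holds with $\eta_j=\eta$. On the other intervals we take $\eta_j=1$ and any $J_j\in\CJ$.

\emph{Step 2: linear terms.} Insert \eqref{split} into \eqref{Zeq}, and write
\begin{align*}
KS&=\bar K\bar S+K_Z\bar S+\bar K\psi_S+\big\{K_e(\bar S+\psi_S)+K\tilde h_S+K_Z\psi_S\big\},\\
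Q(D,S)&=Q(\Phi_D,\Phi_S)+Q(\psi_D,\Phi_S)+Q(\Phi_D,\psi_S)\\
&\quad+\big\{Q(\psi_D,\psi_S)+Q(h_D,\Phi_S+\psi_S)+Q(\Phi_D+\psi_D,h_S)+Q(h_D,h_S)\big\}.
\end{align*}
The first term in each formula has no nonzero modes. The terms in braces define $\CR$. The $k$-th coefficients of the others are linear in $Z_k$ and $Z_{-k}^*$.

The part of $(K_Z)_k$ containing $Z_k$ is $\chi=(1-v\cdot n)(Z_k+n(m\cdot Z_k))$. Since $(m-n)\cdot\chi=0$, \eqref{dm} gives $(\chi\cdot\nabla_p)m=Z_k/p^0$. This produces $\Omega_k$. The $Z_k$-parts of the three terms linear in $\psi$ define $\mathsf A_k$. All the parts containing $Z_{-k}^*$ define $\mathsf O_k$.

Thus $\mathsf O_k$ is a smooth moment of $\bar S$, plus a term that is $O(\eps)$ together with its time derivative, by Lemma \ref{Philem}. We have $\partial_t\bar S=-\nabla_p\cdot\overline{KD}+\overline{Q(S,S)}$, and this vanishes when $F_\pm=J_j$. So \eqref{close} gives $|\dot{\mathsf O}_k|\lesssim\eta_j$.

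By \eqref{PhiJ} we may compute $\mathsf A_k$, up to $O(\eta_j)$, with $\Phi_\pm=J=J_j$. Then $\Phi_D=\psi_S=0$. Since $\nabla_pJ=-\beta(v-V)J$, the $Z_k$-part of $(\psi_D)_k$ is
\[
\frac{2i\eps\beta}{|k|}\big\{(1-V\cdot n)\,m\cdot Z_k-V\cdot Z_k\big\}J .
\]
Using $Q(J,J)=0$ and the exchange $(p,q)\leftrightarrow(p',q')$, we find, with $m'=m(n,p')$,
\[
\mathsf A_k=\beta(1-V\cdot n)\iiint\vm J(p)J(q)\,(m'-m)\otimes(m'-m)\,d\omega dqdp .
\]
The Lorentz transformations that fix $(1,V)$ and $(1,n)$ preserve the measure in this integral. They act by all rotations on $(1,n)^\perp/\R(1,n)\cong n^\perp$, and hence on $m'-m$. So $\mathsf A_k$ is a scalar. Its trace is $\lambda(J,n)$, which proves \eqref{AO}.

\emph{Step 3: the remainder.} The norm $\|\CR\|_{H^s}$ is bounded by $C\eps$ times the $H^{10\delta}\X$ norm of the nonzero modes of the braces. By \eqref{ue} and \eqref{psi}, $K_e(\bar S+\psi_S)$ has norm $O(\eps\zeta_j)$. By \eqref{prod} and \eqref{havg}, $K\tilde h_S$ has norm $O(\eps^{1/9}\zeta_j)$ in $L^1(I_j)$.

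To the collision terms we apply $\delta_y$ and \eqref{Q6}. If $\delta_y$ falls on $\psi$, we put that factor in $L^\infty$ and use \eqref{psi}. If it falls on $h$, we put the other factor in $L^\infty$. In $L^2\X$ this gives the bound
\[
C\eps|y|^{1/2}\zeta_j+C|y|^{\theta/10}\|\tilde h\|_{H^{1/10}\X}^\theta\,\zeta_j^{1-\theta}.
\]
Since $10\delta<\theta/10$, these terms are $O(\eps^{\theta/9}\zeta_j)$ in $L^1(I_j;H^{10\delta}\X)$.

The last term $K_Z\psi_S$ is of the same order in $\eps$ as the damping. However $\psi_S=-\eps G[Z]\cdot\nabla_p\Phi_D$, and $\nabla_p\Phi_D=O(\eta_j)$ by \eqref{PhiJ}. So \eqref{prod} gives in total
\begin{equation}\label{Rpre}
\|\CR\|_{L^1(I_j;H^s)}\lesssim\eps^{1+\theta/9}\zeta_j+\eta_j\eps^2\|Z\|_{L^1(I_j;\W\cap H^1)}\sup_{I_j}\|Z\|_{H^{16\delta-1}}.
\end{equation}
By \eqref{ampeq}, $\|N\|_{H^{1+2\delta}}\lesssim\eps\|Z\|_{H^{2\delta}}+\|\CR\|_{H^s}$. We insert this and \eqref{Rpre} into \eqref{stri} and absorb the small terms. This gives \eqref{Zstri}.

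Finally, interpolation between \eqref{B1} and \eqref{B4} shows that
\begin{equation}\label{interp}
\|Z(t)\|_{H^{s-2\vartheta}}\lesssim(1+\eps^2t)^{-\vartheta}\qquad(0\le\vartheta\le1+\delta).
\end{equation}
The spaces $H^{1+2\delta}$ and $H^{16\delta-1}$ correspond to $\vartheta=4\delta$ and $\vartheta=1-3\delta$, whose sum is $1+\delta$. Hence \eqref{Rest} follows from \eqref{Rpre}, \eqref{Zstri} and \eqref{zeta}, once $\eps^{\theta/9}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
By Propositions \ref{Linf} and \ref{besov}, it remains to improve \eqref{B1} and \eqref{B4}. The amplitudes $Z_k$ and $Z_{-k}^*$ rotate in opposite directions, so we can remove their coupling. Put
\[
\hat Z_k=Z_k+\frac{i\eps^2}{2|k|^2}\mathsf O_kZ_{-k}^*,\qquad\rho_k^2=|\hat Z_k|^2+|\hat Z_{-k}|^2 .
\]
By \eqref{ampeq} and \eqref{AO}, on $I_j$ we have
\begin{equation}\label{hatZ}
\Big|\frac{d\hat Z_k}{dt}+\Big(i\Omega_k+\frac{\eps^2\lambda(J_j,n)}{2|k|^2}\Big)\hat Z_k\Big|\lesssim\eta_j\frac{\eps^2}{|k|^2}\rho_k+|\CR_k|+|\CR_{-k}| .
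\end{equation}
By compactness, $\lambda\ge4c_0>0$ on $\CJ\times\sph$, and $c_0$ does not depend on $A_3$. Take $\eta$ small. The intervals with $\eta_j=1$ then cost a total factor $\exp(C\eps^2C_\eta)\le2$. Hence
\[
\rho_k(t)\le2e^{-c_0\eps^2t/|k|^2}\rho_k(0)+C\int_0^te^{-c_0\eps^2(t-t')/|k|^2}\big(|\CR_k|+|\CR_{-k}|\big)dt' .
\]
We have $|k|^{-2-2\delta}e^{-c_0\tau/|k|^2}\le C(c_0)(1+\tau)^{-1-\delta}$. Also $(1+\tau)^{-1-\delta}$ is integrable, and its convolution with itself is bounded by a multiple of itself. So \eqref{Rest} gives
\begin{align*}
\|Z(t)\|_{H^s}&\le4\|Z(0)\|_{H^s}+C\eta+o(1),\\
(1+\eps^2t)^{1+\delta}\|Z(t)\|_{H^{8\delta-1}}&\le4C(c_0)\|Z(0)\|_{H^s}+C\eta+o(1).
\end{align*}
We choose $\eta$ and then $\eps_0$ so that $C\eta+o(1)\le1$. The first line, \eqref{Zstri}, \eqref{basic} and the energy bound for $\bar u$ control both quantities in \eqref{B1} by a constant depending only on $M$. We let $A_1$ be twice that constant. The second line determines $A_3$ in the same way.
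\end{proof}

\section{Global solution and convergence to equilibrium}\label{sec:glob}

\subsection{Local solutions}
In this subsection and the next, $\eps$ is fixed and new constants may depend on it.

\begin{theorem}\label{local}
Admissible data launch a unique maximal smooth solution on an interval $[0,T^*)$. If $T^*<\infty$, then for every $a>0$
\begin{equation}\label{crit}
\int_0^{T^*}\big(\|u\|_{W^{1,\infty}}+\|F\|_{\infty,a}+\|\nabla_{x,p}F\|_{\infty,a}\big)dt=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathsf E_l=\|u\|_{H^l}+\sum_{|\gamma|\le l}\|\partial_{x,p}^\gamma F\|_{2,a/2}$. With $\square$ running over a tiling of $\R^3_p$ by unit cubes, put
\[
\Theta=\|u\|_{W^{1,\infty}}+\Big(\sum_\square\|w_{a/2}F\|_{W^{1,\infty}(\T\times\square)}^2\Big)^{1/2}.
\]
This is controlled both by $\mathsf E_5$ and by the integrand in \eqref{crit}. We claim that
\begin{equation}\label{tame}
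\dot{\mathsf E}_l\lesssim(1+\Theta)\mathsf E_l+\mathsf E_{l-1}^2,\qquad\mathsf E_{-1}=0 .
\end{equation}
The commutator with $K\cdot\nabla_p$ is bounded by $\Theta\mathsf E_l$; this follows from the Moser inequality on each $\T\times\square$ and square summation. For the collision term we use \eqref{Q3}. If one factor carries at most one derivative, we bound it in $L^\infty_xL^2_p$ by $\Theta$. Otherwise both carry at most $l-2$ derivatives, and we bound each in $L^4_xL^2_p$ by $\mathsf E_{l-1}$. The Maxwell system is linear. This proves \eqref{tame}.

We now use the usual iteration, in which the force, the collision frequency, the gain term and the current are taken from the previous step. It preserves $F\ge0$. By the same estimates it is bounded in $\mathsf E_l$, $l\ge5$, and contracts in $\mathsf E_0$, for a short time. The difference estimate also gives uniqueness, and \eqref{con} is propagated by conservation of charge. By \eqref{tame} and induction, all the $\mathsf E_l$ stay finite as long as $\Theta$ is integrable.

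It remains to propagate the larger weights. Suppose that $\|F\|_{\infty,a'}$ is bounded. Regard $Q^+(F_\pm,S)$ as a linear operator acting on the factor evaluated at the larger energy. By \eqref{tail1} it is bounded for the norms $\|\cdot\|_{\infty,a'}$ and $\|\cdot\|_{\infty,8a'/7}$. Uniqueness for the resulting linear equation shows that $\|F\|_{\infty,8a'/7}$ is bounded. We iterate, and treat the derivatives by interpolation.
\end{proof}

The conservation laws hold for smooth solutions by direct integration. Inequality \eqref{Hthm} follows by differentiating the entropy of $F+\eta e^{-p^0}$ and using Fatou's lemma as $\eta\to0$.

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{boot} and continuity, \eqref{B1}--\eqref{B4} hold on $[0,T^*)$. Suppose that $T^*<\infty$, and let $\Gamma(t)=\big\||\nabla_xF|+p^0|\nabla_pF|\big\|_{\infty,a}$. We differentiate \eqref{VMB} along the linearized flow. By \eqref{chain}, \eqref{Q1} and Lemma \ref{flow},
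\[
\Gamma(t)\lesssim U(t)\Big(1+\int_0^tU(t')(1+\Gamma(t'))\,dt'\Big).
\]
Since $U^2$ is integrable, Gronwall's inequality gives $\Gamma\lesssim U$. The energy estimate for $\nabla_xF$ reads
\[
\frac d{dt}\|\nabla_xF\|_{2,a/2}\lesssim U\|\nabla_xF\|_{2,a/2}+\|u\|_{H^1}\Gamma,
\]
so this norm is bounded. Lemma \ref{avg} then gives $\nabla_xF\in L^2_tH^{1/10}\X$.

It follows that $\nabla_x(KS)$ and $\nabla_xQ(D,S)$ belong to $L^1_tH^{10\delta}\X$. For $K\nabla_xS$ we use \eqref{prod}. For $S\nabla_xK$ we use $\Gamma+\|u\|_{H^s}\lesssim U$. For the collision term we use differences and \eqref{Q6}, as in Proposition \ref{amp}. Hence $N\in L^1_tH^{s+1}$, and \eqref{stri} applied to $\nabla Z$ gives $\nabla u_Z\in L^2_tL^\infty$. By \eqref{basic} the same holds for $\nabla u_e$. This contradicts \eqref{crit}, so $T^*=\infty$.

The bounds in the theorem, with constants depending only on $M$, follow from \eqref{B1}, \eqref{B2}, \eqref{zeta}, \eqref{interp} and \eqref{ue}. The same estimates show that $\|F-\Phi\|_{2,a}\to0$ and $\|\tilde u\|_{H^1}\to0$ as $t\to\infty$.

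Since $\int_j^{j+1}\mathcal D\to0$, the proof of Lemma \ref{good} applies to any sequence of intervals $I_j$ with $j\to\infty$. Every limit of $[\bar F,\bar u]$ is an equilibrium. It has the same conserved quantities as the data, by \eqref{B2} and the decay of $\tilde u$. There is only one such equilibrium, which we denote by $[J,J,u_\infty]$. So $u\to u_\infty$ in $H^1$, and $\bar F_\pm,\Phi_\pm\to J$ in $\X$.

Finally, with $K_\infty$ the force of $u_\infty$,
\[
(\CT\pm K\cdot\nabla_p+\nu)(F_\pm-J)=\mp(K-K_\infty)\cdot\nabla_pJ+Q^+(F_\pm,S)-Q^+(J,2J)-\nu[S-2J]J .
\]
Interpolating \eqref{B3} with the $L^2$ decay of $\tilde F$ gives $F_\pm-J\to0$ in $L^1(I_j;L^\infty\X)$. By \eqref{Zstri} and \eqref{ue}, $u-u_\infty\to0$ in $L^1(I_j;L^\infty)$. So by \eqref{Q5} and \eqref{nuw} the norm $\|\cdot\|_{\infty,a}$ of the right side tends to zero in $L^1(I_j)$. Now \eqref{duh} gives $\|F_\pm(t)-J\|_{\infty,a}\to0$.
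\end{proof}

\subsection{The heating law}

\begin{proof}[Proof of Theorem \ref{heat}]
In Proposition \ref{amp} let $\eta\to0$ with $\eps$, so slowly that the proposition applies and $\eps^2C_\eta\to0$. Put $\tau=\eps^2t$, and let $J^\eps(\tau)=J_j$ for $t\in I_j$. The intervals with $\eta_j=1$ have total $\tau$-measure $o(1)$. The sequences $(W_k^\eps)$ and $(2|\hat Z_k|^2)$ differ by $o(1)$ in $\ell^1$, uniformly in time. So \eqref{hatZ} and \eqref{Rest} give
\[
W_k^\eps(\tau/\eps^2)=W_k(0)-\int_0^\tau\frac{\lambda(J^\eps(\tau'),n)}{|k|^2}\,W_k^\eps(\tau'/\eps^2)\,d\tau'+o(1)
\]
in $\ell^1$, locally uniformly in $\tau$. Also $\sum|k|^2W_k^\eps\lesssim1$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly in $\ell^1$ to some $W$.

By Parseval's identity and \eqref{con},
\[
\frac12\|\tilde u\|_{L^2}^2=\sum_kW_k^\eps+o(1),\qquad\int\tilde E\times\tilde B=\sum_knW_k^\eps+o(1).
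\]
Combine this with the conservation laws and \eqref{close}. On the intervals with $\eta_j=\eta$, the equilibrium of $J^\eps$ has mass $\mathcal M$, energy $\mathcal E_0-\sum W_k^\eps$ and momentum $\mathcal P_0-\sum nW_k^\eps$, up to $o(1)$. Since $\CJ$ is compact, $J[W(\tau)]$ exists for every $\tau$, and $J^\eps\to J[W]$ locally in measure. Hence $W$ solves \eqref{law}.

The right side of \eqref{law} is locally Lipschitz on an open subset of $\ell^1$. So $W$ is unique and the whole family converges. The convergence is uniform on $[0,\infty)$, because $\sum W_k^\eps\lesssim(1+\tau)^{-1}$ by Theorem \ref{main}. The convergence of $F_\pm$ follows from \eqref{close}.
\end{proof}

\end{document}
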